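\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\CO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\newcommand{\para}[1]{\par\medskip\refstepcounter{subsection}\label{#1}%
  \textbf{(\thesubsection)}\quad\ignorespaces}
\newenvironment{stm}[1]{\par\textbf{#1:}\itshape}{\par}
\newenvironment{pf}{\par\textbf{Proof:}}{\hspace*{\fill}$\Box$\par}

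\begin{document}
\title{\bf The cotangent modules of rational and\\ Gorenstein elliptic surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cotangent cohomology $T^n_Y$, $n\ge3$, of every rational surface singularity $Y$ as a module over the local ring. It is a direct sum of indecomposable modules $\C[t]/(t^\ell)$, which come from arcs through the infinitely near singular points. Their lengths and multiplicities can be read off from the resolution graph. The same decomposition holds for all Gorenstein elliptic singularities, and for the cotangent homology $T_n$, $n\ge1$. For both classes the part of the cotangent complex above degree zero is the direct sum of its homology modules.
\end{abstract}

\section{Introduction}

The cotangent cohomology groups $T^n_Y$, $n\ge1$, of a normal surface singularity $Y$ are modules of finite length over $\CO_Y$. For rational $Y$ two numerical invariants of these modules are known. Altmann and Stevens \cite{AS} proved that for $n\ge2$ the number of generators is an explicit function $f_n(d)$ of the multiplicity $d$; the case $n=2$ is due to Behnke and Christophersen \cite{BC}. Stevens \cite{St} then showed that $\dim T^n_Y=\sum_pf_n(d(p))$ for $n\ge3$, where $p$ runs through the infinitely near points of multiplicity $d(p)\ge3$. For $n=2$ this formula holds if the fundamental cycle is reduced \cite{JS}, and needs a correction term in general \cite{CG}.

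Here we determine the modules themselves. A general arc through $p$ in the ambient space defines an indecomposable $\CO_Y$-module $N_p=\C[t]/(t^{\ell(p)})$, independent of $n$. The main result, Theorem (\ref{main}), says that
\[
T^n_Y\;\cong\;\bigoplus_pN_p^{\,a_n(p)},\qquad
a_n(p)=f_n(d(p))-\sum_{q\text{ proximate to }p}f_n(d(q))
\]
for every rational surface singularity and every $n\ge3$. Counting generators gives back the formula of \cite{AS}, and counting dimensions that of \cite{St}. One also obtains the Hilbert function and the annihilator. These are not determined by the multiplicities $d(p)$, see (\ref{example}). For $n=2$ we show that the right hand side is a quotient of $T^2_Y$. The length of the kernel is the sum of the correction terms of \cite{CG}, which we do not compute. As it can be positive, the range $n\ge3$ is optimal.

The theorem holds equally for all Gorenstein elliptic singularities, with another explicit function $f_n$. For minimally elliptic ones, Jiang \cite{Ji} gives the number of generators for $n=2,3,4$, building on work of Behnke and Christophersen, and asks for an extension of the methods of \cite{CG} and \cite{St}. We find that their $T^n$ is killed by the maximal ideal for all $n\ge3$, and we give its dimension. For both classes we also determine all cotangent homology modules $T_n$, $n\ge1$, and the cotangent complex above degree zero, see (\ref{homology}).

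The proof has three ingredients.
\begin{itemize}
\item[(1)] As in \cite{AS} we use the Harrison complex relative to a Noether normalisation. Stevens \cite{St} compares it with that of the blow-up $\hat Y$ by rescaling cochains, and obtains a surjection $T^n_Y\to T^n_{\hat Y}$. We collect all rescalings in a single complex over the extended Rees algebra and show that its minimal model is linear.
\item[(2)] A hyperplane section, used in the spirit of \cite{BC}, then shows that multiplication by a general linear form factors as $T^n_Y\twoheadrightarrow T^n_{\hat Y}\hookrightarrow T^n_Y$.
\item[(3)] A module with such a factorisation is determined by its dimension and by the module in the middle. Arcs provide models for it. The resulting bookkeeping with proximate points is the one known from Zariski's factorisation of complete ideals, cf.\ \cite{Li}.
\end{itemize}

Section 2 treats the two fat points which occur as linear sections of the tangent cone, and defines the numbers $f_n$. Section 3 studies one blow-up. The modules $N_p$ are constructed in Section 4, and the main theorem is proved in Section 5. The last section deals with the cotangent complex and its homology.

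\textbf{Notation:} A singularity is $Y=\Spec A$ with $(A,\m)$ a complete normal local $\C$-algebra of dimension two with residue field $\C$. Nothing is lost by completing, since $T^n$ and $T_n$ have finite length for $n\ge1$. We write $d$ for the multiplicity, $e$ for the embedding dimension and $\omega$ for the canonical module. A hat always refers to the blow-up and a bar to a fat point. Graded modules are shifted by $H(k)_j=H_{k+j}$.

\section{Cotangent cohomology of two fat points}

\para{facts}
Let $\LL_Y$ be the (continuous) cotangent complex of $Y$. We put $T_n(Y)=H_n(\LL_Y)$, $T^n(Y,M)=\Ext^n_A(\LL_Y,M)$ and $T^n_Y=T^n(Y,A)$. The following facts are standard, see \cite{Qu}, \cite{Lo} and \cite[Sections 2 and 3]{AS}.
\begin{itemize}
\item[(a)] Let $B$ be a finite free algebra over a noetherian $\C$-algebra $P$, and $M$ a $B$-module. Let $C^n(B/P,M)$, $n\ge0$, be the module of $P$-linear maps $B^{\otimes(n+1)}\to M$ which vanish on shuffles. This \emph{Harrison complex} is a complex of $B$-modules representing $\RHom_B(\LL_{B/P},M)$. It is cut out of the Hochschild complex by idempotents in the rational group algebras of the symmetric groups. So it commutes with every base change in $P$, and it consists of finite free $P$-modules if $M$ is one.
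\item[(b)] For any Noether normalisation $P\to A$ the map $\RHom_A(\LL_{A/P},M)\to\RHom_A(\LL_Y,M)$ is bijective on cohomology in degrees $\ge2$.
\item[(c)] For a local complete intersection morphism, $T^n$ vanishes for $n\ge2$ and all coefficients.
\end{itemize}

\para{fat}
Let $V$ be a vector space of dimension $m$. We consider two graded algebras:
\begin{itemize}
\item[(I)] $\bar A=\C\oplus V$ with $V^2=0$ and $m\ge2$. We put $\varepsilon=0$.
\item[(II)] $\bar A=\C\oplus V\oplus\C$ with $m\ge3$, where the product on $V$ is a nondegenerate symmetric form $\theta\in V^*\otimes V^*$. We put $\varepsilon=1$.
\end{itemize}
Their length is $d=m+1+\varepsilon$. Let $U$ be the tensor algebra $TV^*$ in the first case and $TV^*/(\theta)$ in the second. It is the enveloping algebra of a graded Lie superalgebra $\g=\bigoplus_{n\ge1}\g_n$, generated by the odd space $\g_1=V^*$.

\begin{stm}{Lemma}
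The algebra $\bar A$ is Koszul with dual $U$, and $U$ has Hilbert series $1/(1-mt+\varepsilon t^2)$. If $a\in\g_n$ and $[\g_1,a]=0$, then $a=0$.
\end{stm}

\begin{pf}
In case (II) choose a basis of $V^*$ with $\theta=\zeta_1\zeta_2+\zeta_2\zeta_1+\zeta_3^2+\dots+\zeta_m^2$. The leading word $\zeta_1\zeta_2$ does not overlap itself, so the words avoiding it form a basis of $U$. This gives the Hilbert series and shows that $U$ is Koszul \cite[Ch.~4]{PP}. The quadratic dual of $U$ therefore has Hilbert series $1+mt+t^2$. It surjects onto $\bar A$, hence equals $\bar A$. In case (I) the first two claims are clear, and all words in a basis $\zeta_1,\dots,\zeta_m$ of $V^*$ form a basis of $U$.

In both cases left and right multiplication by $\zeta_m$ send basis words to basis words. Comparing words in $\zeta_ma=\pm a\zeta_m$, letter by letter, shows that $a$ is a multiple of $\zeta_m^n$. But $\zeta_1\zeta_m^n\ne\pm\zeta_m^n\zeta_1$.
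\end{pf}

Put $c_n=\dim\g_n$ and $c_0=0$, and write $1-mt+\varepsilon t^2=(1-\alpha t)(1-\beta t)$. The Poincar\'e--Birkhoff--Witt theorem and M\"obius inversion give, as in \cite[(2.4)]{AS},
\[
c_n=\frac1n\sum_{k|n}(-1)^{n+n/k}\,\mu(k)\,\big(\alpha^{n/k}+\beta^{n/k}\big).
\]

\para{linear}
We need three choices of coefficients $\bar M$. In the cases (I) and (II) we take $\bar M=\bar A$. In a third case (I$_\omega$) the algebra is that of (I), and $\bar M=V^*\oplus\C$ is its canonical module, placed in degrees $1$ and $2$. With $h_j=\dim\bar M_j$ put
\[
b_n=mc_{n+1}-h_0c_n-h_2c_{n+2}\quad(n\ge0),\qquad b'=mh_2 .
\]

\begin{stm}{Proposition}
For $n\ge1$ the space $T^n(\bar A/\C,\bar M)$ has dimension $b_n$ and lies in degree $-n$. The space $T^0(\bar A/\C,\bar M)$ has dimension $b_0$ in degree $0$ and $b'$ in degree $1$, and vanishes in all other degrees.
\end{stm}

Case (I) is \cite[(2.4)]{AS}. In case (II) the groups with $n\le2$ were computed by Behnke and Christophersen, see \cite{Ji}.

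\begin{pf}
By the lemma, the Chevalley--Eilenberg cochain algebra of $\g$ has cohomology $\Ext_U(\C,\C)=\bar A$. Give its generators $\g_{n+1}^*$ homological degree $n$ and internal degree $n+1$. It is then a free graded commutative resolution of $\bar A$, cf.\ \cite{Mi}. So $T^\bullet(\bar A/\C,\bar M)$ is computed by its derivations into $\bar M$. They form a complex with $n$-th term $\g_{n+1}\otimes\bar M$ and differential $\pm\sum_i[\zeta_i,\,\cdot\,]\otimes z_i$, where $z_i$ is the basis of $V$ dual to $\zeta_i$. The part of internal degree $-n$ is
\[
\g_n\otimes\bar M_0\longrightarrow\g_{n+1}\otimes\bar M_1\longrightarrow\g_{n+2}\otimes\bar M_2 ,
\]
in cohomological degrees $n-1$, $n$, $n+1$. Let $n\ge0$. The first map is injective by the lemma. If $\bar M_2\ne0$, the pairing $V\times\bar M_1\to\bar M_2$ is perfect, so the second map is surjective because $\g_1$ generates $\g$. For $n=-1$ only the term $\g_1\otimes\bar M_2$ is present, and for $n<-1$ there is none.
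\end{pf}

\para{numbers}
In each of the three cases we define numbers $f_n=f_n(d)$, $n\ge2$, by
\begin{equation}\label{rec}
\begin{gathered}
f_2=b_0+2b'-2(m+2\varepsilon),\qquad f_2+f_3=b_1-b_0-b',\\
f_n+2f_{n+1}+f_{n+2}=b_n\quad(n\ge2).
\end{gathered}
\end{equation}
Their generating series is thus
\[
\sum_{n\ge2}f_nt^n=\frac{t^2}{(1+t)^2}\Big(f_2+(2f_2+f_3)\,t+\sum_{n\ge2}b_nt^n\Big),
\]
with the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
 & m & b_n & f_2 & f_3\\ \hline
\text{(I)} & d-1 & mc_{n+1}-c_n & (d-1)(d-3) & 3\binom{d-1}3\\
\text{(I$_\omega$)} & d-1 & mc_{n+1}-c_{n+2} & \binom{d-1}2 & \binom{d-1}3\\
\text{(II)} & d-2 & mc_{n+1}-c_n-c_{n+2} & \frac12d(d-5) & \frac16d(d-4)(d-5)
\end{array}
\]
By Proposition (\ref{gens}) below, the $f_n$ of case (I) are the numbers of \cite{AS}.

\section{Harrison cohomology over the Rees algebra}

\para{setup}
Let $Y$ be a singularity which is not a complete intersection. We say that it has \emph{type I} if $e=d+1$, and \emph{type II} if it is Gorenstein with $e=d$. For type I we have $d\ge3$. For type II we have $d\ge5$, as Gorenstein rings of codimension at most two are complete intersections. By Sally's theorems \cite{Sa1}, \cite{Sa2} the ring $G=\gr_\m A$ is Cohen--Macaulay for type I and Gorenstein for type II.

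In this section $Y$ has type I or II, and \emph{its blow-up $\hat Y$ is assumed to be normal}. The module $M$ is $A$ or $\omega$. Since $\omega\cong A$ for type II, we have the three cases of (\ref{linear}). We abbreviate $T^n=T^n(Y,M)$ for $n\ge2$.

Choose $x,y\in\m$ whose initial forms are a regular sequence of degree one in $G$. The quotient of $G$ by this sequence is the algebra $\bar A$ of (\ref{fat}). Let $P=\C[[x,y]]$, with maximal ideal $\n$, and $S=\Spec P$. Lift a homogeneous basis of $G$ over $\C[x,y]$ to elements $e_i\in A$ of order $w_i$. Then $\sum w_i=m+2\varepsilon$ and
\[
\m^j=\bigoplus_i\n^{j-w_i}e_i\qquad\text{for all }j\in\Z,
\]
where powers with exponent $\le0$ denote the whole ring. Consider the extended Rees algebras
\[
\cP=\bigoplus_{j\in\Z}\n^js^j\;\subset\;\cA=\bigoplus_{j\in\Z}\m^js^j ,
\]
and put $u=s^{-1}$, $\xi=xs$, $\eta=ys$. Note that $u\xi=x$. The algebra $\cA$ is free over $\cP$ with basis $e_is^{w_i}$. Let $\cM=\cA$ in the cases (I) and (II), and $\cM=\Hom_{\cP}(\cA,\cP)(-2)$ in case (I$_\omega$). The triple $(\cP,\cA,\cM)$ can be specialised in three ways.
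\begin{itemize}
\item Setting $u=1$, which for graded modules is the same as inverting $u$ and taking degree zero, gives $(P,A,M)$.
\item Dividing by $(u,\xi,\eta)$ gives $(\C,\bar A,\bar M)$.
\item Inverting $\xi$ or $\eta$ and taking degree zero gives the two charts of a finite flat map $g\colon\hat Y\to\hat S$. The module $\cM$ becomes the structure sheaf or the canonical sheaf on these charts.
\end{itemize}

Let $L\subset S$ be the line $x=0$ and $\Lambda\subset\hat S$ its strict transform. After adding a general multiple of $y$ to $x$ we may assume that $\Lambda$ is not contained in the branch locus of $g$, and that $\hat Y$ is regular along $g^{-1}(\Lambda)$. All singular points of $\hat Y$ then lie in the chart with ring $\hat A=A[\m/x]$.

\para{minimal}
The cohomology groups $H^n$ of $C^\bullet(\cA/\cP,\cM)$ are finitely generated graded $\cA$-modules. For $n\ge2$ the facts in (\ref{facts}) give
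\begin{equation}\label{loc}
\big(H^n[u^{-1}]\big)_0=T^n,\qquad
F^n:=\big(H^n[\xi^{-1}]\big)_0=\bigoplus_pT^n(Y_p,M_p).
\end{equation}
Here $Y_p$ runs through the singularities of $\hat Y$ which are not complete intersections, and $M_p$ is the local ring or the canonical module of $Y_p$.

The ideal $(u,\xi,\eta)$ is the only maximal homogeneous ideal of $\cP$, and all homogeneous elements outside it are units. So, as a complex of graded free $\cP$-modules, $C^\bullet(\cA/\cP,\cM)$ is the sum of a contractible complex and a complex $(K,\delta)$ whose differential vanishes modulo $(u,\xi,\eta)$. By base change and Proposition (\ref{linear}),
\[
K^0=\cP^{b_0}\oplus\cP(-1)^{b'},\qquad K^n=\cP(n)^{b_n}\quad(n\ge1).
\]
In particular $\delta^n$ is a matrix with entries in $\cP_1=\n s$ for $n\ge1$. The matrix $\delta^0$ has $b_0$ columns with entries in $\cP_1$ and $b'$ columns with entries in $\cP_2$. Let $K_S$ be the complex of $P$-modules obtained by setting $u=1$.

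\begin{stm}{Lemma}
Let $n\ge2$. For $j\le-n$ we have $H^n_j=T^n$, and $u$ acts as the identity between these groups. The map $u\colon H^n_{1-n}\to H^n_{-n}$ is injective.
\end{stm}

\begin{pf}
The degree $j$ part $K_j$ is a subcomplex of $K_S$, with $K^k_j=\n^{k+j}K_S^k$ for $k\ge1$, and $u$ acts by inclusion. If $j\le1-n$, then $K^{n-1}_j=K_S^{n-1}$, so $K_j$ and $K_S$ have the same $n$-coboundaries. If $j\le-n$, they also have the same $n$-cocycles.
\end{pf}

\para{section}
Next we restrict to the hyperplane section. Both $L$ and $\Lambda$ have coordinate ring $R=\C[[y]]$. The corresponding complexes $K_L$ and $K_\Lambda$ arise from $K$ by the homomorphisms $\cP\to R$ which send $as^k$ to $a(0,y)$ and to $a(0,y)/y^k$, respectively. They have the same terms, and
\begin{equation}\label{scale}
\delta^n_L=y\,\delta^n_\Lambda\quad(n\ge1),\qquad
\delta_L^0=\delta^0_\Lambda\circ\big(y\cdot\mathrm{id}_{b_0}\oplus y^2\cdot\mathrm{id}_{b'}\big).
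\end{equation}
The map $g^{-1}(\Lambda)\to\Lambda$ is a generically \'etale local complete intersection. Hence $K_\Lambda$ is exact in degrees $\ge2$, and both complexes become exact after inverting $y$. Let $J^n=\ker\delta^n_L=\ker\delta^n_\Lambda$ for $n\ge1$.

\begin{stm}{Lemma}
The map $\xi\colon H^n_j\to H^n_{j+1}$ is surjective if $n\ge2$ and $j\ge-n$. It is bijective if $n\ge3$ and $j\ge1-n$. Consequently the map
\[
\lambda\colon H^n_{1-n}\longrightarrow F^n,\qquad h\longmapsto\xi^{n-1}h ,
\]
is surjective for $n\ge2$ and bijective for $n\ge3$.
\end{stm}

\begin{pf}
Write $k_+=\max(k,0)$. Since $(\cP/\xi\cP)_k=y^{k_+}R$, the complex $(K/\xi K)_j$ is a subcomplex of $K_L$, with $n$-th term $y^{(n+j)_+}K_L^n$ for $n\ge1$. Let $n\ge2$. The $n$-cocycles of this subcomplex are $y^{(n+j)_+}J^n$. By (\ref{scale}) and the exactness of $K_\Lambda$, its $n$-coboundaries are $y^{(n-1+j)_++1}J^n$. Therefore
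\[
H^n(K/\xi K)_j=0\qquad\text{for }n\ge2\text{ and }j\ge1-n .
\]
The statements on $\xi$ now follow from the exact sequence
\[
H^{n-1}(K/\xi K)_{j+1}\longrightarrow H^n_j\stackrel{\xi}{\longrightarrow}H^n_{j+1}\longrightarrow H^n(K/\xi K)_{j+1}.
\]
Finally, $F^n$ is the direct limit of the $H^n_j$ under $\xi$.
\end{pf}

\para{gens}
The same complexes count the generators.

\begin{stm}{Proposition}
For $n\ge2$ one has $\m T^n=xT^n=uH^n_{1-n}$ and $\dim T^n/xT^n=f_n$.
\end{stm}

\begin{pf}
For $z\in\m$ and $v\in T^n=H^n_{-n}$ we have $zv=u\cdot(zs)v\in uH^n_{1-n}$. By Lemma (\ref{section}), $uH^n_{1-n}=u\xi H^n_{-n}=xT^n$. This proves the first claim.

Let $\varphi_n=\dim T^n/xT^n$, which is also the dimension of the kernel of $x$ on $T^n$. We show that the $\varphi_n$ satisfy (\ref{rec}). For $n\ge2$ we have $H^n(K_L)=J^n/yJ^n$. So the cohomology sequence of
\[
0\longrightarrow K_S\stackrel x\longrightarrow K_S\longrightarrow K_L\longrightarrow0
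\]
gives $\varphi_n+\varphi_{n+1}=\rank J^n$. Generic exactness gives $\rank J^2=b_1-b_0-b'$ and $\rank J^n+\rank J^{n+1}=b_n$. It remains to find $\varphi_2$.

Let $\Delta\subset S$ and $\hat\Delta\subset\hat S$ be the discriminant divisors of $Y\to S$ and $\hat Y\to\hat S$. Over a point of codimension one the normal surface $Y$ is regular and $M$ is free of rank one. There $T^1(A/P,M)$ is isomorphic to $A$ modulo the different. So the divisor of the torsion $P$-module $H^1(K_S)$ is $\Delta$. As $H^0(K_L)=0$, the element $x$ acts injectively on this module, and its cokernel has dimension $\Delta\cdot L$. The cohomology sequence thus yields
\[
\dim H^1(K_L)=\Delta\cdot L+\varphi_2 .
\]
The same argument applies to $\hat Y\to\hat S$, whose $T^2$ vanishes near $\Lambda$. It gives $\dim H^1(K_\Lambda)=\hat\Delta\cdot\Lambda$. Near $\Lambda$ the elements $e_i/y^{w_i}$ form a basis of $g_*\CO_{\hat Y}$, so $\Delta\cdot L-\hat\Delta\cdot\Lambda=2\sum w_i$. On the other hand $\delta^0_\Lambda$ is injective, so (\ref{scale}) shows that
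\[
\dim H^1(K_L)-\dim H^1(K_\Lambda)=b_0+2b' .
\]
Hence $\varphi_2=b_0+2b'-2(m+2\varepsilon)$.
\end{pf}

\section{Infinitely near points and arcs}

\para{adm}
Let $Y$ be a singularity which is not a complete intersection. Blow up its closed point $o$, then all points of $\hat Y$ which are not complete intersections, and so on. We call $Y$ \emph{admissible} if all surfaces so obtained are normal and all centres have type I or II. The set $\cB$ of centres is then finite, because normalised blow-ups resolve surface singularities. It is a tree with root $o$. We write $q<p$ if $p$ lies over $q$, and $Y_p$ for the singularity at $p$.

Recall that a singularity is \emph{elliptic} if it is not rational and $\chi(\CO_Z)\ge0$ for all effective exceptional cycles $Z$ on one, and hence every, resolution. Its geometric genus may be arbitrarily large.

\begin{stm}{Lemma}
A rational or Gorenstein elliptic singularity is admissible, unless it is a complete intersection.
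\end{stm}

This is essentially known; for the elliptic case compare \cite{To}. We include the short argument.

\begin{pf}
A rational singularity has $e=d+1$ \cite{Ar}, and its blow-up is normal with rational singularities \cite{Tj}.

Let $Y$ be Gorenstein elliptic and not a complete intersection. Then $d\ge3$, and $e\le d$, because $e=d+1$ would force Cohen--Macaulay type $d-1$. Write $\dim A/\m^k=d\binom{k+1}2-\sigma k+O(1)$. If $h$ is the Hilbert function of a general hyperplane section, then $\sigma=\sum_{k\ge0}(d-h(k))$. All terms are nonnegative, and the first two give $\sigma\ge2d-e\ge d$.

Take a resolution $\tilde Y$ with $\m\CO_{\tilde Y}=\CO(-Z)$, so that $Z^2=-d$. Put $I_k=H^0(\CO(-kZ))\supset\m^k$. As $\CO(-kZ)$ is generated by two sections, $h^1(\CO(-kZ))$ is bounded. Hence $\dim A/I_k=\chi(\CO_{kZ})+O(1)$, where $\chi(\CO_{kZ})=d\binom k2+k\chi(\CO_Z)$. It follows that
\[
\dim I_k/\m^k=\big(d-\sigma-\chi(\CO_Z)\big)\,k+O(1).
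\]
The coefficient of $k$ cannot be negative. So $\sigma=d=e$, and $\dim I_k/\m^k$ is bounded. Thus $Y$ has type II, its tangent cone is Gorenstein, and so is $\hat Y$. The boundedness says that the normalisation of $\hat Y$ is an isomorphism outside finitely many points. Being Cohen--Macaulay, $\hat Y$ is normal. Its singularities are resolved by $\tilde Y$, so they are rational double points or again Gorenstein elliptic.
\end{pf}

\para{prox}
From now on $Y$ is admissible. Write $A=Q/I$ with $Q$ a power series ring, not necessarily of minimal dimension, and perform the blow-ups on $\Spec Q$. Let $D_q$ denote the exceptional divisor created at $q\in\cB$, as well as its strict transforms. These divisors are smooth. A point $p>q$ is \emph{proximate} to $q$, written $p\to q$, if it lies on $D_q$.

Let $\tilde Y$ be a resolution dominating all the blow-ups, and $Z_q$ the cycle on it defined by the maximal ideal of $q$.

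\begin{stm}{Lemma}
Let $q<p$, and let $E\subset\tilde Y$ be an irreducible curve lying over $p$. Then $p\to q$ if and only if $E$ has positive coefficient in $Z_q-\sum_{q<r<p}Z_r$.
\end{stm}

\begin{pf}
Let $q=q_0<\dots<q_k=p$ be the chain from $q$ to $p$, and $x_i$ an equation of $D_{q_i}$ at $q_{i+1}$. Then $\ord_Ex_i>0$ is the coefficient of $E$ in $Z_{q_i}$. If $q_1,\dots,q_{j-1}$ lie on $D_q$, then $x_0/(x_1\cdots x_{j-1})$ is an equation of $D_q$ at $q_j$. Its order along $E$ is positive if $q_j\to q$, and zero otherwise. The orders of these quotients decrease strictly with $j$, and a chain which has left $D_q$ does not return to it.
\end{pf}

For rational $Y$ all these data can be read off from the graph of the minimal resolution \cite{Ar}, \cite{Tj}. The cycle $Z_p$ is the fundamental cycle of the configuration of curves over $p$, and $d(p)=-Z_p^2$. The singular points on the blow-up of $Y_p$ correspond to the connected components of the union of the curves $E$ in this configuration with $Z_p\cdot E=0$. The tree $\cB$ consists of the points of multiplicity at least three.

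\para{arcs}
For $p\in\cB$ choose a smooth formal arc through $p$ in the blown-up ambient space, transversal to every $D_q$ with $p\to q$. It need not lie on the surface. For each $q\le p$ it defines a homomorphism from the ambient local ring at $q$ to $\C[[t]]$. Let $\nu_q(p)$ be the order in $t$ of the ideal generated by the image of the maximal ideal. Put $\nu_q(p)=0$ if $q\not\le p$.

We have $\nu_p(p)=1$. For $q<p$ the number $\nu_q(p)$ is the intersection number of the arc with the newly created $D_q$. Blowing up a point $r<p$ with $r\to q$ lowers this intersection number by $\nu_r(p)$. What is left at $p$ is $1$ if $p\to q$ and $0$ otherwise. Hence
\begin{equation}\label{nu}
\nu_q(p)=\sum_{r\to q}\nu_r(p)\qquad\text{for all }q\ne p .
\end{equation}
So the proximity relation determines the $\nu_q(p)$. Moreover, for functions $f$ and $a$ on $\cB$,
\begin{equation}\label{inv}
f(q)=\sum_p\nu_q(p)\,a(p)\ \text{ for all }q
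\quad\Longleftrightarrow\quad
a(q)=f(q)-\sum_{r\to q}f(r)\ \text{ for all }q .
\end{equation}

\textbf{Definition:} Let $\ell(p)=\sum_{q\le p}\nu_q(p)$. The \emph{arc module} of $p$ is
\[
N_p=\C[t]/(t^{\ell(p)}),
\]
on which $Q$ acts through the arc.

In particular $N_o=\C$. For $p\ne o$ let $p_1\le p$ be the point on the first blow-up, and let $N_p'$ be the arc module of $p$ for the singularity $Y_{p_1}$, formed with the same arc. Its length is $\ell'(p)=\ell(p)-\nu_o(p)$. By (\ref{nu}),
\begin{equation}\label{small}
\nu_o(p)\le\ell'(p).
\end{equation}

\para{down}
The link between arc modules and cotangent cohomology is a piece of linear algebra. Let $x\in\m_Q$ be such that the chart with ring $\hat Q=Q[\m_Q/x]$ contains all points of $\cB$ on the first blow-up. Let $F$ be a finite-dimensional $\hat Q$-module.

\textbf{Definition:} A finite-dimensional $Q$-module $T$ is a \emph{blow-down} of $F$ if there are a linear injection $\iota\colon F\to T$ and a linear surjection $\pi\colon T\to F$ with
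\[
\pi\iota=x\qquad\text{and}\qquad zv=\iota\Big(\frac zx\,\pi(v)\Big)\quad\text{for all }z\in\m_Q,\ v\in T .
\]
In this situation $\m_QT=xT=\iota(F)$. So $F$ can be recovered from $T$: it is the space $xT$, on which $z/x$ acts by $xv\mapsto zv$. Conversely we have:

\begin{stm}{Lemma}
Two blow-downs of $F$ of the same dimension are isomorphic.
\end{stm}

\begin{pf}
Fix a vector space complement $F_0$ of $xF$ in $F$. Given a blow-down $T$, choose a subspace $T_0$ which $\pi$ maps isomorphically onto $F_0$, and a complement $T_1$ of $\iota(F)\cap\ker\pi$ in $\ker\pi$. As $\pi^{-1}(xF)=\iota(F)+\ker\pi$, we have $T=\iota(F)\oplus T_0\oplus T_1$. Decompose a second blow-down $T'$ of the same dimension in the same way. Then $\dim T_1=\dim T_1'$. Matching the three summands gives a linear isomorphism $\psi\colon T\to T'$ with $\psi\iota=\iota'$ and $\pi'\psi=\pi$. The formula for $zv$ shows that $\psi$ is $Q$-linear.
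\end{pf}

\para{models}
We can now list all blow-downs of a sum of arc modules.

\begin{stm}{Proposition}
\begin{itemize}
\item[\rm(1)] Each $N_p$ is an indecomposable $A$-module, and its isomorphism class does not depend on the arc. Different points give non-isomorphic modules.
\item[\rm(2)] Let $T$ be a blow-down of $F=\bigoplus_{p\ne o}(N_p')^{a(p)}$. Then the number
\[
a(o):=\dim T-\dim F-\sum_{p\ne o}\nu_o(p)\,a(p)
\]
is nonnegative, and $T\cong\bigoplus_{p\in\cB}N_p^{a(p)}$.
\end{itemize}
\end{stm}

\begin{pf}
The module $N_o$ is a blow-down of $0$. For $p\ne o$ the function $x$ has order $\nu_o(p)$ on the arc. Multiplication by $x(t)$ therefore defines an injection $\iota\colon N_p'\to N_p$. Together with the reduction map $\pi\colon N_p\to N_p'$ it makes $N_p$ a blow-down of $N_p'$.

(1) We use induction on the size of $\cB$, so the statements are known for the $N_p'$. If $z\in I$, then $z/x$ vanishes on $\hat Y$. It kills $N_p'$, so $z$ kills $N_p$. Independence of the arc follows from Lemma (\ref{down}). The module $N_p$ determines $N_p'$, hence its support $p_1$, hence $p$.

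Suppose that $N_p=N_1\oplus N_2$ with $p\neq o$. Then $xN_1\oplus xN_2$ is a decomposition of the $\hat Q$-module $N_p'$, so we may assume $xN_2=0$. By (\ref{small}) this gives $N_2\subset t^{\ell'(p)}N_p\subset\m N_p$. A direct summand contained in $\m N_p$ is zero.

(2) By (\ref{small}) the kernel of $x$ on $N_p'$ has dimension $\nu_o(p)$. The map $\iota$ embeds the kernel of $x$ on $F$ into $\ker\pi$, which has dimension $\dim T-\dim F$. So $a(o)\ge0$. Now $\bigoplus_pN_p^{a(p)}$ is a blow-down of $F$ of the same dimension as $T$, and Lemma (\ref{down}) applies.
\end{pf}

\section{The module structure}

\para{main}
Let $M$ be $A$ or $\omega$. For $p\in\cB$ let $f_n(p)$ be the number $f_n(d(p))$ of (\ref{numbers}). It is taken from case (II) if $Y_p$ has type II. If $Y_p$ has type I, it is taken from case (I) for $M=A$ and from case (I$_\omega$) for $M=\omega$. Put
\[
a_n(p)=f_n(p)-\sum_{q\in\cB,\ q\to p}f_n(q).
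\]

\begin{stm}{Theorem}
Let $Y$ be an admissible singularity, for instance a rational or Gorenstein elliptic singularity which is not a complete intersection. Then $a_n(p)\ge0$ for all $n\ge2$, and
\[
T^n(Y,M)\;\cong\;\bigoplus_{p\in\cB}N_p^{\,a_n(p)}\qquad\text{for all }n\ge3 .
\]
This is the decomposition of $T^n(Y,M)$ into indecomposable $A$-modules. For $n=2$ the right hand side is the quotient of $T^2(Y,M)$ by a submodule of $\m T^2(Y,M)$.
\end{stm}

\begin{pf}
We use induction on the size of $\cB$, and the notation of Section 3. By (\ref{loc}) and the induction hypothesis there is a surjection of $\hat A$-modules
\[
\phi\colon F^n\longrightarrow F:=\bigoplus_{p\ne o}(N_p')^{a_n(p)},
\]
which is bijective for $n\ge3$. (If $\cB=\{o\}$, both modules are zero.) By Lemma (\ref{section}) the map $\phi\lambda\colon H^n_{1-n}\to F$ is surjective, and its kernel $W$ vanishes for $n\ge3$. Identify $T^n$ with $H^n_{-n}$ and put $T=T^n/uW$. Note that $uW\subset\m T^n$ by Proposition (\ref{gens}).

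We claim that $T$ is a blow-down of $F$. By Lemma (\ref{minimal}), multiplication by $u$ induces an injection $\iota\colon F=H^n_{1-n}/W\to T$. Since $\xi uW=xW\subset W$, multiplication by $\xi$ induces a map $\pi\colon T\to F$. It is surjective by Lemma (\ref{section}), and $\pi\iota=\xi u=x$. For $z\in\m$ and $v\in T^n$ we have
\[
zv=u\cdot(zs)v\qquad\text{and}\qquad\lambda\big((zs)v\big)=\frac zx\,\lambda(\xi v).
\]
This proves the claim.

By Proposition (\ref{gens}) we have $\dim T-\dim F=\dim T^n/uH^n_{1-n}=f_n(o)$. By (\ref{inv}) this equals $\sum_p\nu_o(p)a_n(p)$. So the number $a(o)$ in Proposition (\ref{models})(2) is $a_n(o)$, and that proposition finishes the proof.
\end{pf}

\para{cor}
The theorem has the following consequences.

\begin{stm}{Corollary}
Let $Y$ be admissible, $n\ge3$ and $T^n=T^n(Y,M)$.
\begin{itemize}
\item[\rm(1)] For all $k\ge0$ one has
\[
\dim T^n/\m^kT^n=\sum_{p\in\cB}a_n(p)\,\min\big(k\,\nu_o(p),\,\ell(p)\big).
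\]
In particular $T^n$ has $f_n(o)$ generators and dimension $\sum_pf_n(p)$. For rational $Y$ the whole Hilbert function of $T^n$ depends only on the resolution graph.
\item[\rm(2)] The module $T^n$ is isomorphic to its dual $\Hom_\C(T^n,\C)$.
\item[\rm(3)] The annihilator of $T^n$ is the integrally closed ideal $H^0\big(\tilde Y,\CO(-\sum Z_p)\big)$, where the sum is over all $p\in\cB$ with $f_n(p)>0$.
\item[\rm(4)] If $Y$ is minimally elliptic of multiplicity $d\ge5$, then $T^n_Y\cong(A/\m)^{f_n(d)}$, with $f_n$ from case {\rm(II)}.
\end{itemize}
\end{stm}

\begin{pf}
We have $\m^kN_p=t^{k\nu_o(p)}N_p$, and $\C[t]/(t^\ell)$ is self-dual. Together with (\ref{inv}) this gives (1) and (2).

For (3), if $f_n(o)=0$, then $T^n=0$ and all $f_n(p)$ vanish. Otherwise the annihilator lies in $\m=H^0(\CO(-Z_o))$. As $T^n$ is a blow-down of $F^n$, an element $z\in\m$ kills $T^n$ if and only if $z/x$ kills every summand $T^n(Y_p,M_p)$ of $F^n$. Near the curves over such a point $p$ the divisor of $x$ is $Z_o$. So (3) follows by induction.

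In (4) the blow-up has only rational double points \cite{La}, so $\cB=\{o\}$.
\end{pf}

\para{example}
\textbf{Example:} We compare two rational singularities for which $\cB$ is a chain $o<p_1<p_2$ with multiplicities $13$, $4$, $4$. We have $f_3(13)=660$ and $f_3(4)=3$. So in both cases $T^3_Y$ has $660$ generators and dimension $666$.

The first graph has a central $(-4)$-curve $E$ and four arms. Each arm consists of a $(-2)$-curve followed by an end curve. The end curves have self-intersections $-2,-2,-2,-11$. All the cycles $Z_p$ are reduced, so $p_2$ is not proximate to $o$. The arc of $p_2$ is smooth at the origin, and
\[
T^3_Y\cong\C^{657}\oplus\big(\C[t]/(t^3)\big)^3,\qquad\m^2T^3_Y\ne0 .
\]

In the second graph the $(-4)$-curve $E$ has five neighbours. Two are end curves, of self-intersection $-2$ and $-3$. The other three are $(-2)$-curves. Each of these three meets a $(-3)$-curve, which in turn meets two end curves of self-intersection $-2$. The fundamental cycle $Z_o$ has coefficient $1$ on the end curves and $2$ elsewhere, with $Z_o^2=-13$ and $\chi(\CO_{Z_o})=1$. The cycle $Z_{p_1}$ is the sum of $E$ and its four neighbours of self-intersection $-2$, and $Z_{p_2}=E$. Now $p_2\to o$ by Lemma (\ref{prox}). The arc of $p_2$ has an ordinary cusp $(t^2,t^3)$ at the origin, and
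\[
T^3_Y\cong\C^{654}\oplus\big(\C[t]/(t^4)\big)^3,\qquad\m^2T^3_Y=0 .
\]

\para{limits}
\textbf{Remarks:}
\begin{itemize}
\item[(1)] The restriction to $n\ge3$ is necessary. Let $Y$ be rational and $M=A$. By \cite[Thm.~3.8]{CG} one has $\dim T^2_Y=\sum_p\big(f_2(p)+c(Y_p)\big)$, with correction terms $c(Y_p)\ge0$. So the kernel of $T^2_Y\to\bigoplus_pN_p^{a_2(p)}$ has length $\sum_pc(Y_p)$, and the decomposition holds for $n=2$ exactly when all these terms vanish. This is so if the fundamental cycle is reduced \cite{JS}, \cite{CG}. It fails for the example in \cite[5.5]{BC}.
\item[(2)] The normality of the blow-up cannot be dropped. Take the cone over the rational normal curve of degree $d\ge4$, with a general linear projection to the $(x,y)$-plane, and make the base change $x=x_1^2$, $y=y_1^2$. The branch loci of the two covers meet only in the origin, so the result is a normal singularity of type I. By flat base change its $T^3$ is a sum of $f_3(d)>0$ copies of $\C[x_1,y_1]/(x_1^2,y_1^2)$. There is no $z$ with $zT^3=\m T^3$, so $T^3$ is not a sum of modules coming from arcs.
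\end{itemize}

\section{Splitting the cotangent complex}

\para{ext}
The graded modules $H^n$ of Section 3 also control the extensions between different cohomological degrees.

\begin{stm}{Lemma}
For $3\le k<n$, inverting $\xi$ gives an isomorphism
\[
\Ext_{\cA}^{n-k+1}(H^n,H^k)_0\longrightarrow\Ext_{\hat A}^{n-k+1}(F^n,F^k).
\]
\end{stm}

\begin{pf}
We first show that $H^n$ has a linear resolution. By Lemma (\ref{section}) the kernel and the cokernel of $\xi$ on $H^n$ vanish in degrees $>-n$. By Lemma (\ref{minimal}) they equal the kernel and the cokernel of $x$ on $T^n$ in every degree $\le-n$. So both are isomorphic to $\C[u](n)^{f_n}$, where $\C[u]=\cA/\cA_1\cA$.

The algebra $G=\cA/u\cA$ is Koszul, since its quotient $\bar A$ by a regular sequence of linear forms is Koszul \cite[Ch.~2]{PP}. Hence $\Tor^{\cA}_i(\C[u],\C)=\Tor_i^G(\C,\C)$ lies in degree $i$. The cone of $\xi\colon H^n(-1)\to H^n$ has homology $\C[u](n)^{f_n}$ in homological degree $0$ and $\C[u](n-1)^{f_n}$ in homological degree $1$. Its $i$-th Tor with $\C$ therefore lies in degree $i-n$. As $\xi$ acts trivially on Tor, this group contains $\Tor_i^{\cA}(H^n,\C)$. So the minimal graded free resolution of $H^n$ has $i$-th term $\cA(n-i)^{\beta_i}$ for some $\beta_i$.

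The groups $\Ext^i_{\cA}(H^n,H^k)_0$ are thus computed by a complex with terms $(H^k_{i-n})^{\beta_i}$. Inverting $\xi$ maps it to a complex with terms $(F^k)^{\beta_i}$, which computes $\Ext^i_{\hat A}(F^n,F^k)$. By Lemma (\ref{section}) this map is surjective for $i=n-k$ and bijective for $i>n-k$. So it is bijective on cohomology in degree $n-k+1$.
\end{pf}

\para{formal}
We write $\tau$ for the canonical truncations of a complex.

\begin{stm}{Proposition}
Let $Y$ be admissible, and let $M$ be $A$ or $\omega$. In the derived category of $A$-modules,
\[
\tau_{\ge3}\RHom_A(\LL_Y,M)\;\cong\;\bigoplus_{n\ge3}T^n(Y,M)[-n].
\]
\end{stm}

\begin{pf}
A complex $\cD$ which is bounded below is isomorphic to the sum of its shifted cohomology modules if and only if all connecting morphisms $\kappa_n\colon H^n(\cD)[-n]\to(\tau_{<n}\cD)[1]$ vanish. We check this for $\cD=\tau_{\ge3}C^\bullet(\cA/\cP,\cM)$ in the derived category of graded $\cA$-modules. The proposition then follows by setting $u=1$.

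By induction on $n$ we may assume that $\tau_{<n}\cD$ splits. Then
\[
\kappa_n\in\bigoplus_{3\le k<n}\Ext_{\cA}^{n-k+1}(H^n,H^k)_0 .
\]
Consider its image in the $\hat A$-module $\bigoplus_k\Ext_{\hat A}^{n-k+1}(F^n,F^k)$. This module has finite length, so it is the sum of its completions at the points $p\in\cB$ on $\hat Y$. By (\ref{facts}) the component of the image at $p$ is the $n$-th connecting morphism of $\tau_{\ge3}\RHom(\LL_{Y_p},M_p)$. It vanishes by induction on the size of $\cB$. Lemma (\ref{ext}) now gives $\kappa_n=0$.
\end{pf}

\para{homology}
Taking $M=\omega$ and dualising, we arrive at the cotangent complex itself. We write $a_n^\omega(p)$ for the numbers $a_n(p)$ formed with $M=\omega$.

\begin{stm}{Theorem}
Let $Y$ be an admissible singularity. Then
\[
T_n(Y)\;\cong\;\bigoplus_{p\in\cB}N_p^{\,a^\omega_{n+2}(p)}\qquad\text{for all }n\ge1,
\]
and there is a distinguished triangle
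\[
\bigoplus_{n\ge1}T_n(Y)[n]\longrightarrow\LL_Y\longrightarrow\Omega^1_Y\stackrel{+1}{\longrightarrow}.
\]
\end{stm}

\begin{pf}
Let $\LL'$ be the fibre of $\LL_Y\to\Omega_Y^1$. Its homology consists of the modules $T_n(Y)$, $n\ge1$, which have finite length. By local duality $\RHom(\LL',\omega)$ has cohomology $\Hom_\C(T_n(Y),\C)$ in degree $n+2\ge3$, and none in lower degrees. The complex $\RHom(\Omega^1_Y,\omega)$ lives in degrees $\le2$, since $\omega$ has injective dimension two. Hence
\[
\RHom(\LL',\omega)\cong\tau_{\ge3}\RHom(\LL_Y,\omega).
\]
So $T_n(Y)$ is dual to $T^{n+2}(Y,\omega)$, and the first claim follows from Theorem (\ref{main}) and Corollary (\ref{cor})(2). The second follows from Proposition (\ref{formal}) by biduality.
\end{pf}

For $A=Q/I$ the module $T_1(Y)$ is the torsion submodule $I^{(2)}/I^2$ of the conormal module, where $I^{(2)}$ is the symbolic square. The last column of the table in (\ref{numbers}) gives its length.

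\begin{stm}{Corollary}
The length of $I^{(2)}/I^2$ is $\sum_{p\in\cB}\binom{d(p)-1}3$ for a rational singularity, and $\frac16\sum_{p\in\cB}d(p)\,(d(p)-4)\,(d(p)-5)$ for a Gorenstein elliptic singularity.
\end{stm}

\end{document}
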